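# One experiment with $n+2r+1$ steps is as informative as all experiments together

Claude

*Autonomous unpublished manuscript*

## Abstract

An analytic control system has $r$ unknown parameters, which may include initial values, and $n$ further state variables. It is started once and driven by a piecewise constant input with random heights and durations. We show that $n+2r+1$ steps, with one reading at the end of each of the last $2r+1$, determine the response of the system to every measurable input. This holds for all parameter values at once, with a Lipschitz bound on the effect of errors in the readings. No genericity, controllability or identifiability is assumed of the system, and neither number can be lowered. For single-input affine systems, pulses of one fixed amplitude can replace the steps.

## 1 Introduction

How much must be done to a nonlinear system before it has revealed everything it can about its parameters? Sontag [17] proved that, for an analytic system with $r$ parameters, $2r+1$ experiments drawn at random from a finite-dimensional family are as informative as the whole family. That theorem leaves three practical difficulties. The system has to be restarted from the same state for each experiment. The family, typically steps or pulses, may be blind to parameters that other inputs would reveal. And the readings have to be exact.

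Control theory addresses the first two difficulties through Sussmann's theorem [22]: a generic smooth input, applied once, distinguishes everything that can be distinguished. But that input is generic in an infinite-dimensional space, with no bound on its complexity, whereas a laboratory can often do no more than change a concentration a few times. Sontag, Wang and Megretski [19] asked when such restricted inputs lose no information, and studied the question for generic bilinear systems.

We answer it for all analytic systems, with an exact count: *after $n$ priming steps, each further step of the same run is worth one new experiment, and $2r+1$ of them capture what all inputs together can show.* The same readings are stable under noise.

We write systems as

$$\dot z=f(z,u),\qquad z(0)=x\in\mathbb X,\qquad y=h(z,u). \tag{1}$$

Unknown constants are carried as components of $z$ with zero derivative. The state lies in a manifold $M$ of dimension $n+r$, and the unknown $x$ lies in a given submanifold $\mathbb X$ of dimension $r$. Two cases are typical. If all constants and all initial values are unknown, then $\mathbb X=M$ and $n=0$. The other is the *parametrized form* used in [17],

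$$\dot\zeta=f(\zeta,u,x),\qquad \zeta(0)=\chi(x),\qquad y=h(\zeta,u,x), \tag{2}$$

where $\zeta$ has dimension $n$, $z=(\zeta,x)$, and $\mathbb X$ is the graph of $\chi$.

### 1.1 Two Examples

The operon model

$$\dot\rho=\frac{\eta^\alpha}{1+\eta^\alpha}-a\rho,\qquad \dot\eta=\rho-(b+u)\eta,\qquad y=\rho$$

has five positive unknowns: $\alpha,a,b$ and two initial values. It is shown in [17] that they are identifiable, and that eleven separate experiments determine them. Here $n=0$ and $r=5$. By our results, a single run will do, in which the dose $u$ takes eleven random values and $\rho$ is read at the end of each step. Eleven randomly timed pulses of one fixed dose will also do.

Priming can be indispensable. For $u>0$ consider

$$\dot\zeta=u^x,\qquad \zeta(0)=0,\qquad y=u^{1-x}\zeta .$$

A constant input gives $y=ut$ whatever $x$ is, so no number of such experiments says anything about $x$. Two steps, of heights $u_1\ne u_2$ and durations $t_1,t_2$, give $y=u_2^{1-x}u_1^xt_1+u_2t_2$, which determines $x$.

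### 1.2 The Main Results

**Theorem 1.** *Let (1) be an analytic system and $k=n+2r+1$. For a random staircase with $k$ steps, any two parameters that are distinguishable by some input are distinguished by the readings at the ends of the last $2r+1$ steps. For a single-input affine system, the same holds with $k$ pulses in place of $k$ steps.*

We now define the terms. Manifolds and submanifolds are real-analytic and second countable. Input values lie in a connected manifold $U$, outputs lie in $\mathbb R^p$, and $f$ and $h$ are analytic. An *input* is a measurable function $v:[0,T]\to U$ with relatively compact range, and $y(t;x,v)$ is the resulting output. We assume *completeness*: trajectories that start in a compact set, under inputs with values in a compact set, exist and stay in a compact set on each bounded time interval. Two parameters are *distinguishable* if $y(t;x,v)\ne y(t;x',v)$ for some $v$ and $t$.

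A *staircase* with $k$ steps is a point
$$\lambda=(u_1,t_1,\dots,u_k,t_k)\in\Lambda_k=(U\times(0,\infty))^k.$$
It applies $u_1$ for time $t_1$, then $u_2$ for time $t_2$, and so on. Its $j$th *reading* is $y_j(x,\lambda)=h(z(t_1+\dots+t_j),u_j)$.

The system is *single-input affine* if $U$ is an open interval, $f=f_0+uf_1$, and $h$ does not depend on $u$. In that case fix any two distinct input levels. A *pulse* is a period at the first level followed by a period at the second, with a reading at its end. Trains of $k$ pulses form the set $\Lambda_k=(0,\infty)^{2k}$ of their durations.

A property holds for *random* $\lambda$ if it holds outside a countable union of compact sets of measure zero. It then holds on a residual set, and with probability one under every law with a density. In particular, heights and durations may be confined to any prescribed open ranges.

Theorem 1 has a quantitative form.

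**Theorem 2.** *In either case of Theorem 1, a random $\lambda$ has the following property. For all compact $K\subseteq\mathbb X$ and $U_1\subseteq U$ and all $T>0$, there is a constant $C$ such that*

$$|y(t;x,v)-y(t;x',v)|\le C\max_{n<j\le k}|y_j(x,\lambda)-y_j(x',\lambda)|$$

*for all $x,x'\in K$, all inputs $v:[0,T]\to U_1$ and all $t\le T$.*

Thus any parameter in $K$ that fits the $2r+1$ true readings to within $\varepsilon$ predicts every such experiment to within $C\varepsilon$. This includes parameters at which identifiability fails or the Fisher information is singular.

The last theorem gives the exact rate of exchange between steps and restarts. Write $a_+=\max\{a,0\}$.

**Theorem 3.** *Consider systems of the form (2), and $q$ runs driven by staircases with $k_1,\dots,k_q$ steps.*

*(a) Suppose $\sum_i(k_i-n)_+\ge2r+1$, and read each run at the end of every step after the $n$th. For random staircases, these readings separate all distinguishable parameters.*

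*(b) For all $n\ge0$ and $r\ge1$ there is a system for which every choice of staircases with $\sum_i(k_i-n)_+\le2r$ fails to separate some distinguishable pair, even if all outputs are recorded continuously.*

*(c) For all $n\ge0$ and $r\ge1$ there is a system for which every set of $2r$ readings, under any inputs, fails to separate some distinguishable pair.*

**Remark 1.1.** With $n=0$ and $f=0$, Theorem 1 is the $2r+1$ theorem of [17] for an arbitrary analytic response $h(x,u)$. With $\mathbb X=M$ and arbitrary $f$, it says that every analytic system of dimension $N$ has a universal input with $2N+1$ steps. □

Section 2 proves the dimension estimate on which everything rests. Section 3 deduces Theorems 1 and 3(a) and adds a version for smooth inputs. Section 4 proves Theorem 2, and Section 5 proves Theorem 3(b,c). Section 6 discusses related work.

## 2 Inputs that Keep an Output Silent

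Readings from one run are not independent. A coincidence that makes one of them vanish may put the state on a set from which several later ones vanish automatically. We show that such free readings are always paid for in advance, by a corresponding loss of dimension.

In this section $F_u$, $u\in U$, is an analytic family of vector fields on a manifold $W$. Their flows $\phi^u_t$ need not be complete. The output $g:W\times U\to\mathbb R^p$ is analytic.

### 2.1 Orbits

Let $\mathcal L_w\subseteq T_wW$ be the set of values at $w$ of the Lie algebra generated by the $F_u$. By the orbit theorem [13, 21], $W$ is partitioned into connected immersed analytic submanifolds $O_w$, the *orbits*, with $T_wO_w=\mathcal L_w$. Trajectories stay in one orbit, and the flows $\phi_t^u$ preserve $\mathcal L$.

Call $w$ *audible* if $g$ does not vanish identically on $O_w\times U$. The *defect* of a submanifold $S$ at $w$ is
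$$\dim(T_wS+\mathcal L_w)-\dim S.$$
We use two elementary facts.

**(O1)** If $F_u$ is tangent to $S$ for all $u$ in a nonempty open set, then $S$ has defect zero. Indeed, tangency extends to all $u$ by analyticity, and passes to Lie brackets.

**(O2)** If $S$ has defect zero at all its points, it contains a neighborhood in $O_w$ of each $w\in S$. Indeed, the flows of elements of the Lie algebra locally preserve $S$, and they provide charts of $O_w$.

Given $(w_0,\lambda)\in W\times\Lambda_k$, let $w_j$ be the state at the end of step $j$.

**Proposition 2.1.** *Let $0\le n\le k$. Let $Z\subseteq W\times\Lambda_k$ be a connected submanifold at each point of which the trajectory is defined, $w_0$ is audible, and*

$$g(w_j,u_j)=0\qquad\text{for } n<j\le k .$$

*Let $d$ be the maximal rank of $w_0:Z\to W$, and let $E$ be the maximum on $Z$ of $\dim(\operatorname{im}dw_0+\mathcal L_{w_0})$. Then*

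$$\dim Z\le\dim\Lambda_k+d-k+\max\Big\{n,\Big\lfloor\frac{E-d}2\Big\rfloor\Big\}. \tag{3}$$

*The same holds for pulse trains if $(F,g)$ is single-input affine.*

We first prepare $Z$. Let $Z_j$ be its projection to $W\times\Lambda_j$, and put $S_j=w_j(Z)$. Each rank involved is maximal on a dense open subset of $Z$. After replacing $Z$ by a small connected open subset, we may therefore assume that:

- these projections and the maps $w_j$ have constant rank;
- the $Z_j$ and $S_j$ are submanifolds;
- $\dim(\operatorname{im}dw_0+\mathcal L_{w_0})=E$ everywhere.

Then $Z_j\to Z_{j-1}$ is a submersion. Let $c_j$ be the codimension of $Z_j$ in $Z_{j-1}\times\Lambda_1$. Thus

$$\dim Z=d+\dim\Lambda_k-\sum_{j=1}^kc_j. \tag{4}$$

The derivatives of $\phi^u_t(w)$ with respect to $t$ and $u$ lie in $\mathcal L$, the latter by the variation of constants formula. Since the flows preserve $\mathcal L$, it follows that $\dim(TS_j+\mathcal L)=E$ for every $j$. So $S_j$ has constant defect $e_j=E-\dim S_j\geq 0$.

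### 2.2 One Step

**Lemma 2.2.** *For staircases and each $j\ge1$:*

*(i) $e_j\le e_{j-1}+c_j$;*

*(ii) if $c_j=1$, then $e_j\le\max\{e_{j-1},1\}$;*

*(iii) if $c_j=0$, then $e_j\le\max\{e_{j-1}-2,0\}$;*

*(iv) if $c_j=0$ and $j>n$, then $e_{j-1}\ge2$.*

*Proof.* Write $Y=Z_{j-1}$, $w=w_{j-1}$, $S=S_{j-1}$ and $\delta=\dim S$. The map $w_j$ is the restriction to $Z_j$ of
$$\Phi(\xi,u,t)=\phi^u_t(w(\xi)),\qquad \xi\in Y.$$
For fixed $u$, the differential of $\Phi$ in $(\xi,t)$ has image

$$d\phi^u_t\big(T_{w(\xi)}S+\mathbb R\,F_u(w(\xi))\big). \tag{5}$$

Call $(\xi,u)$ *transverse* if $F_u(w(\xi))\notin T_{w(\xi)}S$. The space (5) has dimension $\delta+1$ at transverse pairs and $\delta$ at the others. If $e_{j-1}>0$, transverse pairs are open and dense in $Y\times U$, by (O1) and analyticity.

(i) The rank of $\Phi$ is at least $\delta$ everywhere. Restriction to a submanifold of codimension $c_j$ lowers it by at most $c_j$.

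(ii) By (i), we may assume $e_{j-1}>0$, and we must show $\dim S_j\ge\delta$. Suppose that $Z_j\to Y\times U$ is a local diffeomorphism somewhere. Then $Z_j$ contains a point above a transverse pair. There $\Phi$ has rank at least $\delta+1$, and its restriction to $Z_j$ has rank at least $\delta$.

Otherwise $\partial_t$ is everywhere tangent to $Z_j$. Locally, then, $Z_j=Y'\times I$, where $I$ is an interval and $Y'\subset Y\times U$ is a connected hypersurface that submerses to $Y$. After shrinking, $\Phi$ is analytic on $Y'\times I'$ for an open interval $I'$ containing $I$ and $0$. At $t=0$ this restriction has rank at least $\delta$. It therefore has rank at least $\delta$ on a dense set, which meets $Y'\times I$.

(iii) Now $Z_j$ is open in $Y\times U\times(0,\infty)$. By (i), we may assume $e_{j-1}>0$. Then (5) gives $\dim S_j\ge\delta+1$, and it suffices to show that equality forces $e_j=0$.

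Suppose that equality holds, and take $(\xi^*,u^*,t^*)\in Z_j$ with $(\xi^*,u^*)$ transverse. Near this point, $\Phi(\cdot,u,\cdot)$ is a submersion to $S_j$. By the implicit function theorem, some neighborhood $S'$ of $\Phi(\xi^*,u^*,t^*)$ in $S_j$ lies in its image for every $u$ near $u^*$. Since $\partial_t\Phi=F_u\circ\Phi$, all these $F_u$ are tangent to $S'$. By (O1), $e_j=0$.

(iv) Suppose $e_{j-1}\le1$. Choose an open box $Y'\times U'\times I\subseteq Z_j$, with $Y'\times U'$ consisting of transverse pairs if $e_{j-1}=1$. On this box the space (5) has dimension at least $E$. It lies in $d\phi^u_t(TS+\mathcal L)$, which has dimension $E$. The two spaces are therefore equal, and (5) contains $\mathcal L$.

Fix $\xi\in Y'$. For each $u\in U'$, the image of $\Phi(\cdot,u,\cdot)$ is locally a submanifold of defect zero on which $g(\cdot,u)$ vanishes. By (O2), $g(\cdot,u)$ vanishes on an open subset of $O_{w(\xi)}$, hence on all of it. As $U'$ is open, $g$ vanishes on $O_{w(\xi)}\times U$. This contradicts audibility. ∎

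Put $\pi_j=\lfloor e_j/2\rfloor$. Since $\lceil c/2\rceil\le c-1$ for $c\ge2$, the lemma gives

$$\pi_j\le(\pi_{j-1}+c_j-1)_+\ \text{ for all }j,\qquad \pi_j\le\pi_{j-1}+c_j-1\ \text{ for }j>n. \tag{6}$$

### 2.3 One Pulse

In the affine case, the fields at the two levels generate the same Lie algebra as all the $F_u$. Prepare $Z$ as above, treating each half of a pulse as a separate stage. Each half has one parameter, so its codimension $c$ is $0$ or $1$.

To the state manifold $S$ at a stage, of defect $e$, attach $\tilde e=e+\epsilon$. Here $\epsilon=1$ if the field to be applied next is everywhere tangent to $S$, and $\epsilon=0$ otherwise. Always $\tilde e\ge1$. Let primes refer to the following stage.

If $c=0$, then (5) gives $e'=\tilde e-1$. The field just used is tangent to $S'$, so the other one is tangent only if $e'=0$. Hence $\tilde e'=\max\{\tilde e-1,1\}$. Moreover, if $g$ vanishes on $S'$, then $e'\ge1$ by (O2) and audibility, so $\tilde e\ge2$.

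If $c=1$, then at a generic point the unrestricted map has rank $\dim S+1-\epsilon$. Hence $e'\le\tilde e$ and $\tilde e'\le\tilde e+1$.

Now compose two halves, with total codimension $c_j$. The value $\tilde e$ becomes at most
$$\max\{\tilde e-2,1\},\qquad \max\{\tilde e,2\},\qquad \tilde e+2$$
for $c_j=0,1,2$ respectively. If $c_j=0$ and the reading vanishes, then $\tilde e\ge3$ at the start of the pulse. So (6) holds with $\pi_j=\lfloor(\tilde e_j-1)/2\rfloor$, where $\tilde e_j$ is the value after pulse $j$. Also $\pi_0\le\lfloor e_0/2\rfloor$.

### 2.4 Proof of Proposition 2.1

In both cases $\pi_j\ge0$ and $\pi_0\le\lfloor(E-d)/2\rfloor$. The first inequality of (6) gives, by induction,

$$\pi_n\le(\pi_0-n)_++\sum_{j\le n}c_j.$$

The second then gives

$$0\le\pi_k\le(\pi_0-n)_++\sum_{j\le k}c_j-(k-n).$$

Thus $\sum_jc_j\ge k-\max\{n,\pi_0\}$, and (3) follows from (4). ∎

## 3 Application to Identification

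We use standard facts from [4]. A semianalytic set, in particular the zero set of an analytic map, is a countable union of submanifolds, and taking its closure does not increase its dimension. Also, the image of a manifold under an analytic map into a manifold of larger dimension is a countable union of compact null sets.

### 3.1 One Run

The following form of the argument will serve again in Section 4.

**Lemma 3.1.** *In the setting of Section 2, let $\Gamma\subseteq W$ be a countable union of submanifolds of dimension at most $2r$, consisting of audible points. Suppose that $\Gamma$ lies in a semianalytic set $\mathcal C$ that is a union of orbits and has dimension at most $2(n+r)+1$. Let $k=n+2r+1$, and let $\Lambda\subseteq\Lambda_k$ be an open set on which all trajectories from $\Gamma$ are defined. Then, for random $\lambda\in\Lambda$, no point of $\Gamma$ has its last $2r+1$ readings all zero.*

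*Proof.* The pairs $(w_0,\lambda)\in\Gamma\times\Lambda$ with vanishing readings form a countable union of connected submanifolds $Z$. It suffices to show that each has $\dim Z<\dim\Lambda$.

With $d$ and $E$ as in Proposition 2.1, we have $d\le2r$. We also have $E\le\dim\mathcal C$. To see this, choose elements of the Lie algebra whose values at a point of $S_0$ form a basis of a complement of $TS_0$ in $TS_0+\mathcal L$. Flowing $S_0$ along them produces an $E$-dimensional submanifold inside $\mathcal C$.

Put $b=2r-d\ge0$. Then

$$\Big\lfloor\frac{E-d}2\Big\rfloor\le n+\Big\lfloor\frac{b+1}2\Big\rfloor\le n+b.$$

So (3) gives $\dim Z\le\dim\Lambda+d-k+n+b=\dim\Lambda-1$. ∎

**Proof of Theorem 1.** Use the *pair system*

$$W=M\times M,\qquad F_u(z,z')=(f(z,u),f(z',u)),\qquad g(z,z',u)=h(z,u)-h(z',u).$$

Let $\Gamma$ be the set of distinguishable pairs. It is open in $\mathbb X\times\mathbb X$, by continuous dependence on initial states. Its points are audible, because trajectories stay in orbits. Apply Lemma 3.1 with $\mathcal C=W$. ∎

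### 3.2 Several Runs

**Proof of Theorem 3(a).** In the form (2), the parameters are constant along trajectories, so orbits of the pair system have dimension at most $2n$. Fix a distinguishable pair. Proposition 2.1, with $d=0$ and $E\le2n$, shows that the staircases which fail to separate it in run $i$ form an analytic set of codimension at least $(k_i-n)_+$. The lists of staircases which fail in every run therefore have codimension at least $2r+1$ in $\Lambda=\prod_i\Lambda_{k_i}$.

Now let the pair vary over the $2r$-dimensional manifold $\Gamma$. The failing pairs and lists form an analytic subset of $\Gamma\times\Lambda$. Let $Z$ be a submanifold of it. At a point where $Z\to\Gamma$ has maximal rank, the fiber is a submanifold of codimension at least $2r+1$ in $\Lambda$. Hence $\dim Z\le\dim\Lambda-1$, and the result follows by projecting to $\Lambda$. ∎

### 3.3 Smooth Inputs

For a scalar input without switchings, only the number of adjustable coefficients matters.

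**Proposition 3.2.** *Let $U$ be an open interval and $\Lambda$ a manifold with $\dim\Lambda\ge2(n+r)+1$. Let $u_\lambda(t)\in U$ be analytic on $\Lambda\times[0,T]$, with distinct $\lambda$ giving distinct functions. For random $\lambda$, the output under $u_\lambda$ separates all distinguishable parameters.*

*Proof.* The points of $\Gamma\times\Lambda$ at which the pair output vanishes identically form an analytic set, since locally finitely many of the defining equations suffice [8]. If the projection of each of its submanifolds to $\Lambda$ is everywhere of rank less than $\dim\Lambda$, Sard's theorem finishes the proof. Otherwise there is an analytic section over an open subset of $\Lambda$. Let $w(\lambda,t)$ be the corresponding pair trajectory. Work near a point $(\lambda_0,t_0)$ where both $w$ and $(w,u_\lambda(t))$ have constant rank, and let $S$ be the image of $w$.

If the second rank is larger, the image of $(w,u_\lambda(t))$ is open in $S\times U$. On this image $F_u(w)=\partial_tw$ is tangent to $S$, and $g=0$. By (O1) and (O2), this contradicts audibility.

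If the ranks are equal, then $u_\lambda(t)=\kappa(w(\lambda,t))$ for an analytic function $\kappa$ on $S$. So $w(\lambda,\cdot)$ solves an autonomous equation, and $w(\lambda,t_0)$ determines $u_\lambda$ near $t_0$, hence everywhere. But $\lambda\mapsto w(\lambda,t_0)$ is not injective on any open set, since $\dim\Lambda>\dim W$. This is again a contradiction. ∎

Examples are polynomials of degree $2(n+r)$, and sums of $n+r+1$ sinusoids with distinct prescribed positive frequencies and random amplitudes and phases. Once $\lambda$ is fixed, $2r+1$ random reading times suffice, by Theorem 1 for the static response $(x,t)\mapsto y(t;x,u_\lambda)$.

## 4 Stability under Noise

The difficulty in Theorem 2 comes from pairs that approach indistinguishability. We rescale their output differences and show that the limits are outputs of another analytic system, to which Lemma 3.1 applies with the same $n$ and $r$.

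By countable exhaustion, we may fix a compact semianalytic $K$, a compact $U_1$ and a time $T$. We then consider only the open set $\Lambda$ of those $\lambda$ with heights in the interior of $U_1$ and total duration less than $T$. For the pair system, choose a compact semianalytic set $L\subseteq W$ containing all trajectories on $[0,T]$ from $K\times K$ under inputs with values in $U_1$.

Regard vector fields as derivations. An *observable* is a function
$$F_{v_1}\cdots F_{v_l}\,g^i(\cdot,v_0),$$
where $l\ge0$, the $v$'s lie in $U$, and $g^i$ is a component of $g$.

**Lemma 4.1.** *There are observables $G=(G_1,\dots,G_s)$, an open set $W_0\supseteq L$, a connected open set $U_0$ containing $U_1$ and all values $v$ used in $G$, and analytic matrices $A,B$ on $W_0\times U_0$ such that*

$$F_uG=A(w,u)\,G,\qquad g=B(w,u)\,G. \tag{7}$$

*In the affine case, $A$ can be taken affine in $u$ and $B$ independent of $u$.*

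*Proof.* The ring of germs of analytic functions along a compact semianalytic set is Noetherian [8]. So finitely many observables $G_1,\dots,G_s$ generate the ideal of all observables along $L$.

Let $\Psi(w,u)$ be a component of $F_uG$ or of $g$, and let $w\in L$. Each $\Psi(\cdot,u)$ is an observable. Its germ at $w$ therefore lies in $(G)+\mathfrak m_w^\nu$ for every $\nu$, where $\mathfrak m_w$ is the maximal ideal. This is a linear condition on finitely many Taylor coefficients, so it also holds for all $u$-derivatives of $\Psi$. The germ of $\Psi$ at $(w,u)$ thus lies in $(G)+\mathfrak m_{(w,u)}^\nu$ for every $\nu$. By Krull's intersection theorem, it lies in $(G)$.

This membership persists on a neighborhood of $L\times U$. Choose $U_0$ relatively compact, and then $W_0$ so that $W_0\times U_0$ lies in that neighborhood. Cartan's Theorem B for real-analytic manifolds [5] turns the local representations into global ones. In the affine case, interpolate $A$ between the two levels and freeze $u$ in $B$. ∎

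**Proof of Theorem 2.** Along any input with values in $U_1$, (7) gives $\dot G=AG$. By Gronwall's inequality,

$$|y(t;x,v)-y(t;x',v)|\le C_1|G(x,x')|\qquad(x,x'\in K,\ t\le T). \tag{8}$$

It remains to bound $|G(x,x')|$ by the readings. On $W_0\times\mathbb R^s$, with input values in $U_0$, consider the system

$$\dot w=F_u(w),\qquad \dot\sigma=A(w,u)\sigma,\qquad \hat g=B(w,u)\sigma. \tag{9}$$

For each real $a$, the graph $\sigma=aG(w)$ is invariant, and $\hat g=ag$ on it. Let $\mathcal C$ be the closure of the union of these graphs. That union is defined by the condition that $\sigma=0$, or that $G(w)\ne0$ and $\sigma$ is parallel to $G(w)$. Hence $\mathcal C$ is semianalytic of dimension at most $2(n+r)+1$. It is invariant under the local flows, so it is a union of orbits.

Apply to $\hat g$ the sequence of derivations that produces $G_l$ from $g$. The result equals $\sigma_l$ on every graph, and by continuity on $\mathcal C$. Consequently every point of $\mathcal C$ with $\sigma\ne0$ is audible for (9).

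Let $\hat\Gamma\subseteq\mathcal C$ be the closure of

$$\big\{(w,\,G(w)/|G(w)|)\ :\ w\in K\times K,\ G(w)\ne0\big\}.$$

It is compact and semianalytic, has dimension at most $2r$, and consists of audible points. By Lemma 3.1, for random $\lambda\in\Lambda$, the vector of the last $2r+1$ readings of (9) vanishes nowhere on $\hat\Gamma$. By compactness, its norm there is at least some $c>0$. These readings are linear in the initial value of $\sigma$, so

$$\max_{n<j\le k}|y_j(x,\lambda)-y_j(x',\lambda)|\ge c\,|G(x,x')|\qquad(x,x'\in K).$$

Together with (8), this proves the theorem. ∎

## 5 The Bounds are Best Possible

### 5.1 A Map with Secants in Every Direction

An analytic map with the following property is given in [17, Section 3]. We include a short polynomial construction.

**Lemma 5.1.** *There is a polynomial map $\varphi:\mathbb R^r\to\mathbb R^{2r+1}$ such that every line through the origin contains a nonzero difference $\varphi(x)-\varphi(x')$.*

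*Proof.* For each index $l\le2r+1$, split the other indices into two blocks of size $r$. Choose two translates $A_l,B_l$ of $[-2,2]^r$ in $\mathbb R^r$, all these cubes being disjoint. Denote their centered coordinates by $a$ and $b$. Listing the $l$th coordinate first and then the two blocks, define $\varphi_0=(1,a,0)$ on $A_l$ and $\varphi_0=(0,0,-b)$ on $B_l$. Let $\varphi$ be a polynomial within $1/20$ of $\varphi_0$ in each coordinate on all the cubes.

For $x\in A_l$ and $x'\in B_l$, the vector $\varphi(x)-\varphi(x')$ is a nonzero multiple of $(1,R(a,b))$, where $R$ is continuous and within $1/3$ of the identity in each coordinate. For $\gamma\in[-1,1]^{2r}$, the map $\xi\mapsto\gamma+\xi-R(\xi)$ sends $[-2,2]^{2r}$ into itself. By Brouwer's theorem, $R$ takes the value $\gamma$. Every line is spanned by such a vector $(1,\gamma)$ for some $l$. ∎

Take $U=\mathbb R$ and put

$$P(x,u)=\sum_{i=1}^{2r+1}\varphi_i(x)u^i,\qquad Q(u)=P(x,u)-P(x',u).$$

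The lemma has this consequence:

**(∗)** Given at most $2r$ homogeneous linear conditions on $Q$, there are $x,x'$ for which $Q$ satisfies them and is not constant.

For the system $y=P(x,u)$, with $n$ idle state variables added, equality of one reading is one such condition. This proves Theorem 3(c).

### 5.2 A System that Hides its Parameters for $n+2r$ Steps

For a signal $s(t)$, the two equations $\dot a=s$ and $\dot b=us$, with zero initial values, produce the signal

$$(\mathcal Ds)(t)=u(t)a(t)-b(t)=\int_0^t\big(u(t)-u(\tau)\big)s(\tau)\,d\tau .$$

Under a staircase, the values of $\mathcal Ds$ on a step depend only on the values of $s$ on *earlier* steps.

Let $\ell=\lfloor n/2\rfloor$. If $n$ is even, put $\mathcal H_xs=P(x,u)s$. If $n$ is odd, put

$$(\mathcal H_xs)(t)=\int_0^te^{P(x,u(t))-P(x,u(\tau))}s(\tau)\,d\tau,$$

which takes one state variable to realize. The system is

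$$o_0=1,\qquad o_i=\mathcal D(o_{i-1}+o_{i+1})\ \ (1\le i\le\ell),\qquad o_{\ell+1}=\mathcal H_xo_\ell,\qquad y=o_1 .$$

It has exactly $n$ state variables, all starting at zero. Its equations are affine in the state, so it is complete. A signal must travel out along the chain to meet the parameter and then travel back, and it advances one cell per step.

**Proof of Theorem 3(b).** Apply a staircase with $k$ steps. By induction over the steps, $o_i$ vanishes on steps $1,\dots,i$ for $1\le i\le\ell$, and $o_{\ell+1}$ vanishes on steps $1,\dots,\ell$.

Impose the following conditions on the heights $u_j$ with $\ell<j\le k-\ell$:

- if $n$ is even, $Q(u_j)=0$ for all these $j$;
- if $n$ is odd, the values $Q(u_j)$ for these $j$ are all equal.

In both cases these are $(k-n)_+$ homogeneous linear conditions on $Q$. Let primes refer to the parameter $x'$. Since $o'_\ell$ vanishes on the first $\ell$ steps, the conditions imply that $(\mathcal H_x-\mathcal H_{x'})o'_\ell=0$ on all steps up to $k-\ell$.

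The differences $\Delta_i=o_i-o_i'$ satisfy

$$\Delta_0=0,\qquad \Delta_i=\mathcal D(\Delta_{i-1}+\Delta_{i+1}),\qquad \Delta_{\ell+1}=\mathcal H_x\Delta_\ell+(\mathcal H_x-\mathcal H_{x'})o_\ell' .$$

Induction on $j$ shows that, on step $j$, $\Delta_i=0$ for all $i\le\min\{\ell+1,\,k+1-j\}$. In particular $y=y'$ throughout the run. If $\sum_i(k_i-n)_+\le2r$, then (∗) supplies a pair with nonconstant $Q$ whose outputs agree throughout every run.

It remains to show that such a pair is distinguishable. Use $n+1$ steps of a common small duration $\tau$, with distinct heights, and iterate the equations. Terms without $\mathcal H$ cancel in $y-y'$. Each integration contributes a factor $O(\tau)$, so

$$y-y'=\mathcal D^\ell(\mathcal H_x-\mathcal H_{x'})\mathcal D^\ell1+O(\tau^{n+1}).$$

The leading term has $n$ nested integrals, and each kernel vanishes when its two times lie in the same step. At the end of step $n+1$, only the chain that visits all the steps in order contributes. The leading term is therefore $\tau^n$ times a product of nonzero factors $u_{j+1}-u_j$ and one further factor. For even $n$ that factor is $Q(u_{\ell+1})$. For odd $n$ it is

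$$e^{P(x,u_{\ell+2})-P(x,u_{\ell+1})}-e^{P(x',u_{\ell+2})-P(x',u_{\ell+1})},$$

which vanishes only if $Q(u_{\ell+2})=Q(u_{\ell+1})$. Since $Q$ is not constant, the heights can be chosen to make the factor nonzero. ∎

## 6 Comments and Relations to Other Work

### 6.1 Universal Inputs

The existence and genericity of universal inputs for analytic systems is due to Sussmann [22]; see [18] for inputs that serve all such systems at once. For one *given* pair of states, a bound on the number of switchings needed to separate it follows from Krener's classical argument [12]. We know of no earlier bound, in terms of dimension alone, on the number of steps of a single input that separates *all* pairs. Proposition 3.2 is a nonlinear counterpart of the linear principle that identification requires only as many spectral lines as there are unknowns [6].

### 6.2 Steps and Pulses

For generic bilinear systems, [19] shows that step inputs and single pulses are insufficient, while the whole family of pulses of varying width, each in its own run, is sufficient. Theorem 1 needs one finite pulse train and no genericity. The tests in [24] decide, model by model, how many input derivatives are needed for local identifiability. The number of experiments for generic parameters of rational models, with generic inputs, is studied in [14].

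### 6.3 Genericity

The theorems of Takens [23] and Aeyels [1], and their extensions to systems with inputs [10, 20], obtain counts such as $2N+1$ by perturbing the dynamics or the sensor. Remark 1.1 gives the same count with both held fixed and only the experiment chosen at random.

The durations have to be random, since readings at integer times miss the output $y=x\sin\pi t$. Analyticity is also needed, by the smooth static counterexamples of [17].

### 6.4 Random Measurements and Stability

The $2r+1$ theorem has recently been extended to inverse problems in [2]. In [3], a single random experiment is shown to suffice when differences of linearized responses have large enough rank. Lipschitz stability follows there from a second rank condition, and the conditions are verified for several partial differential equations. Hölder stability for analytic problems is obtained in [7]. Our results assume no rank condition or injectivity, compare the chosen experiment with all measurable inputs, and bound its complexity exactly.

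### 6.5 The Techniques

The final dimension count follows [17]. Growing a manifold by switching to a field that is not tangent to it is Krener's idea [12]. The additional point here is (6), which keeps account of the dimension lost when the input is constrained. Normalizing by generators of an ideal, as in Section 4, goes back to Bautin; see [9]. Our completeness assumption follows from forward completeness when $M$ and $U$ are Euclidean spaces [11]. Background on orbits and observability can be found in [16], and on the passage from pairs of points to secants in [15].

### 6.6 What Remains Open

The constant in Theorem 2 is not explicit, and we give no algorithm for computing a fitting parameter. The optimality examples depend nonlinearly on the input, and their outputs depend on it directly. We therefore do not claim that the counts are optimal within the affine class or for pulse trains.
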